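\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{The Smallest Globally Rigid Spanning Subgraph Problem:\\
A $\bigl(1+\frac{2}{d^2}\bigr)$-Approximation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized polynomial-time $(1+2/d^2)$-approximation algorithm for
the following problem: given a graph that is generically globally rigid in
$\R^d$, $d\ge2$, find a globally rigid spanning subgraph with the fewest edges.
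The guarantee is $\frac54$ in the plane and $\frac76$ in three dimensions. To
our knowledge, the best earlier guarantee was $1+1/d$. We also prove that, for
every $d\ge2$, the ratio $1+1/(750d^2)$ is NP-hard to achieve. Thus the best
possible ratio is $1+\Theta(1/d^2)$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The algorithm first computes a forest of small degree, together with a matroid
lower bound. It then deletes edges outside the forest, as long as global
rigidity and the value of the bound are preserved. The analysis rests on an
inequality between the degrees of freedom of a generic framework and the
dimension of the common kernel of its stress matrices.

\medskip\noindent
{\bf Keywords}: approximation algorithms, global rigidity, hardness of
approximation, network design, rigidity matroid, stress matrices.
\end{abstract}

\section{Introduction}\label{s:intro}

Many problems in network design ask for a sparse subgraph that retains a key
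property of a given network. In \emph{network localization}, the property is
that the distances measured along the edges determine the positions of all the
nodes, up to congruence. For nodes in generic position in $\R^d$, this depends
only on the graph \cite{Con,GHT}, and such a graph is called \emph{globally
rigid in $\R^d$}. See \cite{Asp} for the application to sensor networks.

We study the \emph{smallest globally rigid spanning subgraph} problem (GRSS).
The input is an integer $d$ and a graph $G=(V,E)$ on $n\ge d+2$ nodes that is
globally rigid in $\R^d$. The goal is to find a spanning subgraph that is
globally rigid in $\R^d$ and has as few edges as possible; we denote this number
of edges by $\opt$. In other words, we want to localize the network with the
fewest of the available measurements.

For $d=1$, global rigidity is the same as 2-node connectivity, and GRSS is a
classical problem with a long sequence of approximation algorithms, see
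\cite{CT,BGJ}. Much less is known for $d\ge2$. We determine the approximability
of GRSS in all of these dimensions, up to a constant factor in the error term.
Throughout the paper,
\[
 t=\max\{2,\lceil d/2\rceil\}.
\]

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for GRSS, with $d\ge2$ part of
the input, that with high probability finds a solution with at most
\[
 \opt+\frac{n-d-1}{t}\;\le\;\Bigl(1+\frac1{dt}\Bigr)\opt
 \;\le\;\Bigl(1+\frac2{d^2}\Bigr)\opt
\]
edges. For $d=2$ the algorithm can be made deterministic.
\end{theorem}

\subsection{Earlier work and its limits}

Jord\'an and Mih\'alyk\'o \cite{JM} studied the minimum-cost version of the
problem and gave constant-factor approximations for metric costs. Jord\'an and
Vill\'anyi \cite{JV} studied the augmentation version in the plane. For GRSS
itself, the best guarantee that we know of comes from an extremal theorem.
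Garamv\"olgyi and Jord\'an \cite{GJ} proved that an edge-minimal globally rigid
graph has at most $(d+1)n-\binom{d+2}2$ edges; see \cite{GJJ} for a
strengthening. Every solution has more than $dn-\binom{d+1}2$ edges. Hence,
deleting edges in any order, for as long as the graph stays globally rigid,
gives the ratio $1+1/d$. This is $\frac32$ in the plane and $\frac43$ in three
dimensions.

To do better, both the algorithm and the lower bound have to change. For large
$n$, the graph $K_{d+1,n-d-1}$ is edge-minimal globally rigid and has about
$(d+1)n$ edges \cite{GJ}. Plain deletion may return it on the input $K_n$, whose
optimum is about $dn$. When it is itself the input, the counting bound is off by
the same factor. A further difficulty is that the combinatorial characterization
of global rigidity in the plane \cite{JJ} does not extend to $d\ge3$.

\subsection{Hardness of approximation}

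For the smallest $k$-edge connected spanning subgraph of a multigraph, the best
possible ratio is $1+\Theta(1/k)$ \cite{GGTW}: an additive error of order $n$ is
unavoidable, however large $k$ is. Theorem~\ref{thm:main} shows that GRSS
behaves differently, because the additive error is only $O(n/d)$. Our second
result says that this order is the right one.

\begin{theorem}\label{thm:hard}
For every fixed $d\ge2$, it is NP-hard to approximate GRSS within the ratio
$1+1/(750d^2)$.
\end{theorem}

\subsection{Our method}

We protect a forest of small degree and delete edges outside it. This plan is
due to Cheriyan and Thurimella \cite{CT}, who protect a degree-constrained
subgraph and count the remaining edges by a theorem of Mader. In place of that
theorem we use the series classes of the rigidity matroid. Roughly speaking,
each class costs at most one surplus edge, while each node that meets two
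classes saves $(d-1)/2$ edges. A tree of small degree cannot be divided among
many classes without containing many nodes of the latter kind.

Some nodes may lie in tiny components that hang from a small separator, and no
suitable forest covers them. For these we use a lower bound that is computed by
matroid intersection. It is analogous to the ``earmuff'' bound of Seb\H{o} and
Vygen \cite{SV}.

Section~\ref{s:prelims} collects the facts that we need from rigidity theory.
Section~\ref{s:algo} states the algorithm and the key theorem, and
Section~\ref{s:pre} constructs the forest. Section~\ref{s:classes} proves the
algebraic lemmas, and Section~\ref{s:count} uses them to prove the key theorem.
Section~\ref{s:lower} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{s:prelims}

All graphs are simple, $d\ge2$, and $|H|$ denotes the number of edges of a graph
$H$. Each node $v$ has a position $p_v\in\R^d$. The placement $p$ is
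\emph{generic}, meaning that its coordinates are algebraically independent over
$\mathbb Q$. A graph is globally rigid if every placement in $\R^d$ with the same
edge lengths as $p$ is congruent to $p$. For a map $u$ from the nodes to $\R^d$,
we write $u^1,\dots,u^d$ for its coordinate functions.

\subsection{Motions, loads and stresses}

Let $H$ be a graph on $m\ge d+1$ nodes. Its \emph{rigidity matrix} $R(p)$ maps
$u:V(H)\to\R^d$ to the vector $(\ip{u_v-u_w}{p_v-p_w})_{vw\in E(H)}$. A
\emph{motion} is a vector in the kernel of $R(p)$. The motions of the complete
graph are called \emph{trivial}. They form a space of dimension $\binom{d+1}2$,
and a trivial motion that vanishes on $d+1$ nodes is zero. Let $f(H)$ be the
dimension of the space of motions minus $\binom{d+1}2$. The graph is \emph{rigid}
if $f(H)=0$.

The \emph{load} of an edge weighting $\omega$ is $R(p)^T\omega$; its value at $v$
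is $\sum_{w}\omega_{vw}(p_v-p_w)$. A \emph{stress} is a weighting with zero load.
Let $s(H)$ be the dimension of the space of stresses. Computing the rank of
$R(p)$ in two ways gives
\begin{equation}\label{eq:maxwell}
 |H|=dm-\tbinom{d+1}2+s(H)-f(H).
\end{equation}
We call $H$ \emph{stressed} if each edge is in the support of some stress, or
equivalently, if one stress is nonzero on all edges. In a stressed graph, every
non-isolated node has degree at least $d+1$, because any $d+1$ of the points are
affinely independent.

\begin{proposition}[Hendrickson \cite{Hen}]\label{p:hen}
A globally rigid graph $H$ on at least $d+2$ nodes is $(d+1)$-node connected,
and $H-e$ is rigid for every edge $e$. In particular, $H$ is rigid and stressed.
\end{proposition}

\subsection{Stress matrices}

For an edge weighting $\omega$, let $\Omega(\omega)$ be the symmetric matrix with
\[
 q^T\Omega(\omega)q'=\sum_{vw\in E(H)}\omega_{vw}(q_v-q_w)(q'_v-q'_w)
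 \qquad\text{for all } q,q'\in\R^{V(H)}.
\]
Its nonzero entries lie on the diagonal and on the edges. The \emph{shared
kernel} $K(H)$ is the intersection of the kernels of $\Omega(\omega)$ over all
stresses $\omega$ of $H$. It contains the $(d+1)$-dimensional space $\Aff$
spanned by the all-ones vector and $p^1,\dots,p^d$.

\begin{proposition}[Connelly \cite{Con}; Gortler, Healy and Thurston \cite{GHT}]
\label{p:ght}
For a graph $H$ on at least $d+2$ nodes, the following are equivalent:
(i)~$H$ is globally rigid;
(ii)~$\ker\Omega(\omega)=\Aff$ for some stress $\omega$;
(iii)~$K(H)=\Aff$.
\end{proposition}

A \emph{1-extension} on an edge $vw$ deletes this edge and adds a new node
adjacent to $v$, $w$ and $d-1$ other nodes. It increases the number of edges by
$d$.

\begin{proposition}[\cite{Con,GHT}]\label{p:ext}
A 1-extension of a globally rigid graph on at least $d+2$ nodes is globally
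rigid.
\end{proposition}

\section{Outline of the algorithm}\label{s:algo}

Call a tree \emph{small} if it has fewer than $t$ nodes, and \emph{large}
otherwise.

\begin{defn}
A \emph{skeleton} of $G$ is a pair $(A,T)$, where $A\subseteq V$ and $T$ is a
spanning forest of $G-A$, such that
\begin{enumerate}[(a)]\itemsep0pt
\item $T$ has maximum degree at most $t$;
\item each small tree of $T$ spans a connected component of $G-A$; and
\item $T$ has at least $t|A|$ small trees.
\end{enumerate}
The node sets of the small trees are called \emph{pockets}, and $\Y$ denotes the
set of pockets.
\end{defn}

By (b), no edge of $G$ is incident to two pockets. Let $H$ be a spanning
subgraph of $G$. A \emph{local stress} of $H$ at a pocket $Y$ is a weighting of
the edges of $H$ incident to $Y$ whose load vanishes on $Y$. For example, the
restriction of a stress to these edges is a local stress. A \emph{selection}
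consists of one local stress $\omega_Y$ (possibly zero) for each $Y\in\Y$. Its
\emph{rank} is the dimension of the span of the loads of the $\omega_Y$. Let
$\mu(H)$ be the maximum rank of a selection in $H$, and put
\[
 \delta=|\Y|-\mu(G).
\]

\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm}:
\begin{itemize}\itemsep0pt
\item[(0)] compute a skeleton $(A,T)$ of $G$ (Section~\ref{s:pre});
\item[(1)] compute $\mu(G)$, and set $H:=G$;
\item[(2)] for each edge $e$ of $G$ that is not in $T$, in any order:
 if $H-e$ is globally rigid and $\mu(H-e)=\mu(G)$, then set $H:=H-e$;
\item[(3)] output $H$.
\end{itemize}
\end{minipage}}
\medskip

By \eqref{eq:maxwell}, minimizing $|H|$ over the solutions is the same as
minimizing $s(H)$. Here is our lower bound.

\begin{fact}\label{f:lb}
Every globally rigid spanning subgraph $H^*$ of $G$ has $s(H^*)\ge\max\{1,\delta\}$.
\end{fact}
\begin{proof}
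By Proposition~\ref{p:hen}, $H^*$ has a stress that is nonzero on every edge.
Its restrictions form a selection of $|\Y|$ linearly independent weightings.
Their loads span a space of dimension at most $\mu(G)$. So their linear
combinations with zero load form a space of dimension at least $\delta$.
\end{proof}

The following key theorem is proved in Sections~\ref{s:classes}
and~\ref{s:count}.

\begin{theorem}\label{thm:key}
The output $H$ satisfies $s(H)\le\max\{1,\;\delta+(n-d-1)/t\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fact~\ref{f:lb}, Theorem~\ref{thm:key} and \eqref{eq:maxwell} give
$|H|\le\opt+(n-d-1)/t$. Also, $\opt\ge dn-\binom{d+1}2\ge d(n-d-1)$. This proves
the guarantee.

It remains to implement the tests. Global rigidity can be tested in randomized
polynomial time \cite{GHT}. To compute $\mu$, fix a basis of the local stresses
at each pocket. Determinants are multilinear, so some selection of maximum rank
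uses only basis vectors and zeros. Finding one is an instance of the
intersection of a linear matroid with a partition matroid \cite{Sch}. By
Cramer's rule, the ranks involved are certified by polynomially many nonzero
polynomials in $p$ of polynomial degree. By the Schwartz--Zippel lemma, we get
the right answer with high probability when the coordinates of $p$ are replaced
by random integers with polynomially many bits.

For $d=2$, there are deterministic polynomial-time tests for global rigidity and
for linear independence of rows of $R(p)$, see \cite{JJ}. Each pocket is a single
node, and its local stresses are spanned by those supported on three edges.
Hence $2|\Y|+\mu(H)$ is the maximum rank of a set of rows consisting of three
edges at each pocket. This too is computed by matroid intersection.
\end{proof}

\section{Pre-processing}\label{s:pre}

We find a skeleton by an alternating search, of the kind used for packing stars
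\cite{HK}.

\begin{proposition}
A skeleton can be computed in polynomial time.
\end{proposition}
\begin{proof}
We maintain a spanning forest $F$ of $G$ of maximum degree at most $t$, starting
with no edges. The \emph{branches} of a node $v$ are the components obtained by
deleting $v$ from its tree. We describe a search that either finds a skeleton or
decreases the number of small trees of $F$. It is run at most $n+1$ times.

The search grows a node set $A$ and a family $\mathcal X$ of disjoint small
subtrees of $F$. Initially $A=\emptyset$, and $\mathcal X$ consists of the small
trees of $F$. A node $a$ enters $A$ only if it has exactly $t$ branches and all
of them are small. At that time we record an edge of $G$ from $a$ to an existing
member of $\mathcal X$, and then we add the branches of $a$ to $\mathcal X$. A
node in a member of $\mathcal X$ has at most $t-2$ neighbors in that member, so
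its degree in $F$ is less than $t$.

Any $X\in\mathcal X$ can be \emph{released}, as follows. If $X$ is a tree of
$F$, do nothing. Otherwise $X$ is a branch of some $a\in A$. Recursively release
the earlier member $X'$ recorded for $a$, and then replace the edge between $a$
and $X$ by the recorded edge between $a$ and $X'$. Afterwards $X$ is a tree of
$F$, every member of $\mathcal X$ is still a tree or a branch, and the nodes of
$A$ still have degree $t$. The number of small trees has not changed.

Suppose that $G$ has an edge $xv$ such that $x$ is in some $X\in\mathcal X$ and
$v$ is in neither $X$ nor $A$.
\begin{description}
\item[Case 1: $\deg_F(v)<t$.] Release $X$ and add $xv$ to $F$.
\item[Case 2: $\deg_F(v)=t$, and $v$ has a large branch.] The tree of $v$ is
disjoint from $A$ and from the members of $\mathcal X$. Release $X$, delete the
edge between $v$ and the large branch, and add $xv$. The detached branch is
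large, and so is the new tree of $v$, since $v$ has degree $t$ again.
\item[Case 3: $\deg_F(v)=t$, and all branches of $v$ are small.] Put $v$ in $A$,
recording $xv$, and continue the search.
\end{description}
In Cases 1 and 2, the degree bound is kept and the number of small trees drops.
If there is no such edge $xv$, then each member of $\mathcal X$ spans a component
of $G-A$. These members are exactly the small trees of $F-A$, and there are at
least $t|A|$ of them. So $(A,F-A)$ is a skeleton.
\end{proof}

\section{Series classes}\label{s:classes}

\subsection{Degrees of freedom and the shared kernel}

The first lemma is an infinitesimal form of an argument of Connelly \cite{Con}
and of Gortler, Healy and Thurston \cite{GHT}. We include a direct proof.

\begin{lemma}\label{l:diff}
Let $F$ be a graph, let $q\in K(F)$, and let $u:V(F)\to\R^d$ satisfy
\begin{equation}\label{eq:qu}
 \ip{u_v-u_w}{p_v-p_w}=(q_v-q_w)^2\qquad\text{for all } vw\in E(F).
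\end{equation}
Then $u^1,\dots,u^d\in K(F)$. Moreover, such a $u$ exists for every $q\in K(F)$.
\end{lemma}
\begin{proof}
Every stress $\omega$ has $q^T\Omega(\omega)q=0$. So the right-hand side of
\eqref{eq:qu} is orthogonal to all stresses, and lies in the image of $R(p)$.
This gives the existence of $u$.

Fix a stress $\omega$. The space of stresses and the space $K(F)$ have bases over
the field $\mathbb Q(p)$, which is isomorphic to the field of rational functions
of a variable placement $x$. Taking real combinations of the basis vectors, we
get rational maps $\omega(x)$ and $q(x)$, defined near $p$, with
$\omega(p)=\omega$, $q(p)=q$, $R(x)^T\omega(x)=0$ and $\Omega(\omega(x))q(x)=0$.
Differentiate the last two identities at $p$ in an arbitrary direction $z$:
\[
 R(z)^T\omega+R(p)^T\dot\omega=0,\qquad
 \Omega(\dot\omega)q+\Omega(\omega)\dot q=0 .
\]
Together with \eqref{eq:qu}, this gives
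\[
 \sum_{j=1}^d (z^j)^T\Omega(\omega)u^j=\omega^TR(z)u=-\dot\omega^TR(p)u
 =-q^T\Omega(\dot\omega)q=q^T\Omega(\omega)\dot q=0 .
\]
Since $z$ is arbitrary, $\Omega(\omega)u^j=0$ for all $j$.
\end{proof}

With $q=0$, the lemma says that all motions lie in $K(F)^d$. So each dimension of
$K(F)$ accounts for at most $d$ degrees of freedom. The next lemma improves $d$
to $d/2$, and this is the source of all our savings.

\begin{lemma}\label{l:half}
Let $F$ be a nonempty stressed graph with no isolated nodes, and let
$k=\dim K(F)-(d+1)$. Then $f(F)\le dk/2$. If $k=1$, then $f(F)\le(d-1)/2$.
\end{lemma}
\begin{proof}
Write $K=K(F)$ and $\kappa=\dim K=k+d+1$. Let $\B$ be the space of symmetric
$V(F)\times V(F)$ matrices that vanish on the diagonal and on the edges, and
whose columns all lie in $K$. We estimate $\dim\B$ from both sides.

\emph{Lower bound.} For $q\in K$ and $u$ satisfying \eqref{eq:qu}, define
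$B=B(q,u)$ by
\[
 B_{vw}=(q_v-q_w)^2-\ip{u_v-u_w}{p_v-p_w}
       =h_v+h_w-2q_vq_w+\ip{u_v}{p_w}+\ip{p_v}{u_w},
\]
where $h_v=q_v^2-\ip{u_v}{p_v}$. This matrix vanishes on the diagonal and on the
edges. By Lemma~\ref{l:diff}, each of its columns lies in $h+K$. Hence, for every
stress $\omega$ and every node $v$,
\[
 (\Omega(\omega)h)_v=\sum_w\Omega(\omega)_{vw}B_{wv}=0,
\]
because the two matrices have disjoint supports. So $h\in K$ and $B\in\B$.

Let $\Pi$ be the orthogonal projection onto $\Aff^\perp$, and consider the linear
map $B\mapsto\Pi B\Pi$ on $\B$. It sends $B(q,u)$ to $-2(\Pi q)(\Pi q)^T$. As $q$
ranges over $K$, these matrices span a space of dimension $\binom{k+1}2$. The
kernel of the map contains $B(0,u)$ for every motion $u$, and $B(0,u)=0$ only if
$u$ is trivial. Therefore
\begin{equation}\label{eq:Blow}
 \dim\B\ge f(F)+\tbinom{k+1}2 .
\end{equation}

\emph{Upper bound.} Let $K_v$ be the space of all $q\in K$ that vanish on $v$ and
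on its neighbors. These nodes include $d+1$ affinely independent points, and
$\Aff\subseteq K$, so $\dim K_v\le k$. Column $v$ of a matrix in $\B$ lies in
$K_v$.

Choose nodes $v_1,\dots,v_\kappa$ such that the evaluations at these nodes form a
basis of the dual space of $K$. If $B\in\B$ has zero columns at all of these
nodes, then $B=0$, since its rows lie in $K$. Define
\[
 K_i^<=\{q\in K_{v_i}: q_{v_j}=0 \text{ for all } j<i\},\qquad
 K_i^>=\{q\in K_{v_i}: q_{v_j}=0 \text{ for all } j>i\}.
\]
If the columns $v_1,\dots,v_{i-1}$ of $B$ are zero, then by symmetry column $v_i$
lies in $K_i^<$. Hence $\dim\B\le\sum_i\dim K_i^<$. The reverse order gives
$\dim\B\le\sum_i\dim K_i^>$. A vector in $K_i^<\cap K_i^>$ vanishes on all of
$v_1,\dots,v_\kappa$, so it is zero. Thus $\dim K_i^<+\dim K_i^>\le k$, and
$2\dim\B\le\kappa k$. With \eqref{eq:Blow} we get
$2f(F)\le\kappa k-k(k+1)=dk$.

\emph{The case $k=1$.} It suffices to choose the nodes so that $K_i^<=K_i^>=0$
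for one index $i$. Take any node $v$. If $K_v=0$, let $v_1=v$. Otherwise $K_v$ is
spanned by one vector $q$. The support of $q$ is not a single node $a$: if it
were, a stress $\omega$ that is nonzero on an edge $ab$ would have
$(\Omega(\omega)q)_b\ne0$. So $q$ is nonzero at two nodes $a$ and $a'$, both
different from $v$. Since $d\ge2$, the evaluations at $a,v,a'$ are independent
already on $\Aff$. Start the list with $v_1=a$, $v_2=v$, $v_3=a'$. Then
$K_2^<=K_2^>=0$.
\end{proof}

\subsection{The classes of a globally rigid graph}

In this subsection, $H$ is a globally rigid graph on $V$ with $s(H)\ge2$. An edge
$e$ is \emph{removable} if $H-e$ is globally rigid.

Each edge $e$ defines a nonzero linear functional $\omega\mapsto\omega_e$ on the
stresses of $H$. Put two edges in the same \emph{class} if their functionals are
proportional. (These are the series classes of the rigidity matroid.) For a
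class $Z$, let $I(Z)$ be the set of nodes that are isolated in $H-Z$, and define
\[
 i(Z)=|I(Z)|,\qquad k(Z)=\dim K(H-Z)-(d+1)-i(Z).
\]
Call $Z$ \emph{isolating} if $i(Z)\ge1$. The sets $I(Z)$ are pairwise disjoint,
and no edge of $H$ joins two of them.

\begin{lemma}\label{l:size}
Every class $Z$ has $k(Z)\ge0$, and the following hold.
\begin{enumerate}[(i)]\itemsep0pt
\item An edge $e\in Z$ is removable if and only if $i(Z)=k(Z)=0$. In this case
$Z=\{e\}$.
\item $|Z|\le d\,i(Z)+\frac{d+1}2k(Z)+\chi$, where $\chi=1$ if $Z$ is isolating or
is a removable edge, and $\chi=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
For $e\in Z$, the stresses that vanish on $e$ are exactly those that vanish on
$Z$. They form a space of dimension $s(H)-1\ge1$, and every edge outside $Z$ is
in the support of one of them. So $F=(H-Z)-I(Z)$ is nonempty, stressed, and has
no isolated nodes. Each isolated node adds one dimension to the shared kernel,
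so $\dim K(F)=d+1+k(Z)$, and $k(Z)\ge0$. Subtracting \eqref{eq:maxwell} for $F$
from \eqref{eq:maxwell} for $H$, and using Lemma~\ref{l:half}, we get
\[
 |Z|=1+d\,i(Z)+f(F)\le 1+d\,i(Z)+\tfrac d2\,k(Z).
\]
Since $K(H-e)=K(H-Z)$, part (i) now follows from Proposition~\ref{p:ght}. Part
(ii) is immediate if $\chi=1$ or $k(Z)\ge2$. In the remaining case $i(Z)=0$ and
$k(Z)=1$, and the last part of Lemma~\ref{l:half} gives $|Z|\le1+(d-1)/2$.
\end{proof}

\begin{lemma}\label{l:sum}
There are subspaces $M_Z$ of $\Aff^\perp\subseteq\R^V$, one for each class $Z$,
such that
\begin{enumerate}[(i)]\itemsep0pt
\item $\dim M_Z=i(Z)+k(Z)$;
\item the sum of all the $M_Z$ is direct; and
\item $M_Z$ lies in the image of $\Omega(\omega)$ for every stress $\omega$ that is
nonzero on $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Propositions~\ref{p:hen} and~\ref{p:ght}, a generic stress $\omega^0$ is
nonzero on all edges and has $\ker\Omega(\omega^0)=\Aff$. Let $M_Z$ be the image
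of $K(H-Z)$ under $\Omega(\omega^0)$. Then (i) holds.

For a stress $\omega$, the ratio $\lambda_Z(\omega)=\omega_e/\omega^0_e$ is the
same for all $e\in Z$. The stress $\omega-\lambda_Z(\omega)\omega^0$ vanishes on
$Z$, so
\[
 \Omega(\omega)q=\lambda_Z(\omega)\,\Omega(\omega^0)q\qquad\text{for all } q\in K(H-Z).
\]
This proves (iii). The functionals $\lambda_Z$ are distinct, so we can choose
$\omega$ with all the numbers $\lambda_Z(\omega)$ distinct. The rule
$\Omega(\omega^0)q\mapsto\Omega(\omega)q$ defines a linear map from $\Aff^\perp$ to
itself, and $M_Z$ lies in its eigenspace for the eigenvalue $\lambda_Z(\omega)$.
This proves (ii).
\end{proof}

\section{The counting step}\label{s:count}

This section proves Theorem~\ref{thm:key}. Let $H$ be the output of the
algorithm. It is globally rigid, it contains $T$, and $\mu(H)=\mu(G)$. We may
assume $s(H)\ge2$, so that Lemmas~\ref{l:size} and~\ref{l:sum} apply.

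\subsection{Reserved edges}

Call an edge of $H$ \emph{reserved} if it is removable and is not in $T$. Global
rigidity and $\mu$ are monotone under adding edges. So a reserved edge $e$ was
kept because of the test on $\mu$, and $\mu(H-e)<\mu(H)$. In particular, $e$ is
incident to a pocket.

\begin{lemma}\label{l:reserved}
Let $e$ be a reserved edge incident to the pocket $Y$.
\begin{enumerate}[(i)]\itemsep0pt
\item In a selection of maximum rank in $H$, we may replace $\omega_Y$ by any
local stress at $Y$ that is nonzero on $e$, without changing the rank.
\item No other reserved edge is incident to $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the span of the loads selected at the other pockets. Replacing
$\omega_Y$ by a local stress that vanishes on $e$ gives a selection in $H-e$, so
it lowers the rank. Hence $\dim L=\mu(H)-1$, the loads of all such local stresses
lie in $L$, and the load of $\omega_Y$ does not. It follows that a local stress at
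$Y$ has its load in $L$ if and only if it vanishes on $e$. This proves (i).

If $e'$ is another reserved edge at $Y$, then the same holds for $e'$, with the
same $L$. So a stress of $H$ vanishes on $e$ if and only if it vanishes on $e'$.
Then $e$ and $e'$ are in one class, contrary to Lemma~\ref{l:size}(i).
\end{proof}

\subsection{Paying for the separator}

For a set $\D$ of classes, consider the stresses of $H$ that vanish on all
classes in $\D$. Let $C=C(\D)$ be the graph formed by the edges in the supports
of these stresses, together with their end nodes. Then $C$ is stressed, its edge
set is a union of classes, and
\begin{equation}\label{eq:delete}
 s(H)\le|\D|+s(C).
\end{equation}
Let $M(C)=\bigoplus_{Z\subseteq C}M_Z$. If $\omega$ is a stress whose support is
all of $C$, then $M(C)$ lies in the image of $\Omega(\omega)$, by
Lemma~\ref{l:sum}(iii). In particular, the vectors of $M(C)$ vanish outside
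$V(C)$.

\begin{lemma}\label{l:sep}
There is a set $\D$ of at most $|A|$ classes such that $C=C(\D)$ satisfies:
\begin{enumerate}[(i)]\itemsep0pt
\item $I(Z)\cap A=\emptyset$ for every class $Z\subseteq C$; and
\item no nonzero vector of $M(C)$ has its support in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_1$ be the set of nodes of $A$ that lie in some $I(Z)$. Start with the at
most $|A_1|$ classes that isolate these nodes. Then (i) holds and $V(C)$ avoids
$A_1$. So the vectors of $M(C)$ supported in $A$ form a space of dimension at
most $|A|-|A_1|$. While this space contains a nonzero vector, pick a class $Z$
such that the vector has a nonzero component in $M_Z$, and add $Z$ to $\D$. This
shrinks $C$ and, by Lemma~\ref{l:sum}(ii), removes the vector from $M(C)$. So
each step lowers the dimension.
\end{proof}

Fix such $\D$ and $C$. If $A=\emptyset$, then $C=H$. Define
\[
 U=V(C)\setminus A,\qquad W=U\setminus\bigcup_{Z\subseteq C}I(Z),\qquad
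 \eta=\begin{cases}d+1&\text{if }A=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
Let $N$ be the number of classes in $C$ that are isolating or are removable
edges. Let $\Sigma$ be the space of weightings of the edges of $C$ whose load
vanishes on $U$. The next lemma says that each node of $W$ saves $(d-1)/2$.

\begin{lemma}\label{l:sigma}
$\dim\Sigma\le N-\frac{d-1}2|W|-\frac\eta2$.
\end{lemma}
\begin{proof}
Let $i$ and $k$ be the sums of $i(Z)$ and $k(Z)$ over the classes $Z\subseteq C$.
By Lemma~\ref{l:sep}(i), $|U|=i+|W|$. By Lemmas~\ref{l:sum} and~\ref{l:sep}(ii),
the restrictions to $U$ of the vectors of $M(C)$ form a space of dimension $i+k$.
So $k\le|W|$. If $A=\emptyset$, then $U=V$ and $M(C)\subseteq\Aff^\perp$, so
$i+k\le|U|-(d+1)$. In both cases
\begin{equation}\label{eq:k}
 k\le|W|-\eta .
\end{equation}

Let $A^+$ consist of $A$ and $d+2$ new nodes, placed generically. Let $C^+$ be the
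union of $C$ and the complete graph on $A^+$. It is stressed and has no isolated
nodes. Every $q\in K(C^+)$ is affine on $A^+$, by Proposition~\ref{p:ght} applied
to the complete graph. So $K(C^+)=\Aff\oplus K_0$, where $K_0$ consists of the
vectors of $K(C^+)$ that vanish on $A^+$. A vector of $K_0$ is supported in $U$
and is annihilated by every stress matrix of $C$, so it is orthogonal to $M(C)$.
Hence $\dim K_0\le|U|-(i+k)=|W|-k$, and Lemma~\ref{l:half} gives
\[
 f(C^+)\le\tfrac d2(|W|-k).
\]

Since the complete graph is rigid, $f(C^+)$ is the dimension of the space of
motions of $C^+$ that vanish on $A^+$. This space is the kernel of the
$|C|\times d|U|$ submatrix of $R(p)$ given by the edges of $C$ and the nodes of
$U$. The kernel of the transposed submatrix is $\Sigma$. Using
Lemma~\ref{l:size}(ii), we obtain
\begin{align*}
 \dim\Sigma&=|C|-d|U|+f(C^+)\\
 &\le\bigl(N+di+\tfrac{d+1}2k\bigr)-d(i+|W|)+\tfrac d2(|W|-k)
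 \;=\;N+\tfrac k2-\tfrac d2|W| .
\end{align*}
Now apply \eqref{eq:k}.
\end{proof}

\subsection{Charging the trees}

Let $\Y_1$ be the set of pockets contained in $I(Z)$ for some class
$Z\subseteq C$. Let $\Y_2$ be the set of pockets incident to a reserved edge that
lies in $C$. By Lemma~\ref{l:size}(i), a removable edge has no end node in any
$I(Z)$. So $\Y_1$ and $\Y_2$ are disjoint.

\begin{lemma}\label{l:loads}
$s(C)\le\dim\Sigma-|\Y_1|-|\Y_2|+\delta$.
\end{lemma}
\begin{proof}
Take a selection in $H$ of rank $\mu(H)=|\Y|-\delta$. For $Y\in\Y_1$, all edges of
$H$ incident to $Y$ are in $C$, so $\omega_Y$ is supported in $C$. For the pockets
$Y\in\Y_2$, one after another, replace $\omega_Y$ by the restriction of a stress
whose support is all of $C$. By Lemma~\ref{l:reserved}(i), the rank does not
change.

The load of a local stress is supported in $A$. So now $\omega_Y\in\Sigma$ for all
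$Y\in\Y_1\cup\Y_2$, and the loads of these weightings span a space of dimension at
least $|\Y_1|+|\Y_2|-\delta$. The stresses of $C$ are the kernel of the load map on
$\Sigma$, and the lemma follows.
\end{proof}

For a tree $\tau$ of $T$, let $W_\tau=W\cap V(\tau)$. Let $N(\tau)$ be the number of
classes $Z\subseteq C$ such that $I(Z)$ meets $\tau$, plus the number of removable
edges of $H$ that lie in both $C$ and $\tau$. Every isolating class in $C$ is
counted for some tree, by Lemma~\ref{l:sep}(i). Every removable edge outside $T$
is reserved. So Lemma~\ref{l:reserved}(ii) gives
$N\le\sum_\tau N(\tau)+|\Y_2|$. Define the \emph{charge} of $\tau$ to be
\[
 g(\tau)=N(\tau)-\tfrac{d-1}2|W_\tau| .
\]
By Lemmas~\ref{l:sigma} and~\ref{l:loads},
\begin{equation}\label{eq:charge}
 s(C)\le\delta+\sum_\tau g(\tau)-|\Y_1|-\tfrac\eta2 .
\end{equation}

\begin{lemma}\label{l:charge}
A large tree $\tau$ has charge at most $|V(\tau)|/t$. A small tree has charge at
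most $1$ if its node set is in $\Y_1$, and at most $0$ otherwise.
\end{lemma}
\begin{proof}
Let $Z\subseteq C$. A neighbor in $\tau$ of a node of $I(Z)$ is in $U$, so it is in
$I(Z)$ or in $W$. Hence a component of $\tau-W_\tau$ that meets $I(Z)$ is contained
in $I(Z)$. A removable edge in $C$ and $\tau$ has both end nodes in $W_\tau$. So
$N(\tau)$ is at most the number of components of $\tau-W_\tau$ plus the number of
edges of $\tau$ inside $W_\tau$. In a tree, this sum equals
$1+\sum_{v\in W_\tau}(\deg_T(v)-1)$. Therefore
\[
 g(\tau)\le1+\sum_{v\in W_\tau}\Bigl(\deg_T(v)-\frac{d+1}2\Bigr).
\]

Let $\tau$ be large. If $d\ge3$, then $\deg_T(v)\le t\le(d+1)/2$, and so
$g(\tau)\le1\le|V(\tau)|/t$. If $d=2$, then $t=2$ and $\tau$ is a path. Only its
inner nodes give positive terms, so $g(\tau)\le1+(|V(\tau)|-2)/2=|V(\tau)|/t$.

Let $\tau$ be small. Then $\deg_T(v)\le t-2\le(d-1)/2$, so each term of the sum is
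at most $-1$. Thus $g(\tau)\le1$, and $g(\tau)\le0$ unless $W_\tau=\emptyset$. If
$W_\tau=\emptyset$ and $g(\tau)>0$, then $\tau$ meets $I(Z)$ for some
$Z\subseteq C$. It is then contained in $I(Z)$, so $V(\tau)\in\Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
By property (c) of a skeleton, the large trees have at most $n-|A|-t|A|$ nodes in
total. So \eqref{eq:delete}, \eqref{eq:charge} and Lemma~\ref{l:charge} give
\[
 s(H)\le|A|+\delta+\frac{n-|A|-t|A|}t-\frac\eta2
 \le\delta+\frac{n-|A|-\eta}t .
\]
If $A=\emptyset$, then $\eta=d+1$. Otherwise there are at least $t\ge2$ pockets,
so $G-A$ is disconnected, and $|A|\ge d+1$ by Proposition~\ref{p:hen}. In both
cases $s(H)\le\delta+(n-d-1)/t$.
\end{proof}

\section{A matching lower bound}\label{s:lower}

We prove Theorem~\ref{thm:hard} by a reduction from the traveling salesman
problem with distances one and two. Engebretsen and Karpinski \cite{EK} showed
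that this problem is NP-hard to approximate within any constant ratio below
$741/740$.

Let $G_0=(V_0,E_0)$ be the graph of the pairs at distance one, and let
$n_0=|V_0|$. We build $G$ from $G_0$ as follows. Add a complete graph on new
nodes $a_1,\dots,a_{d+2}$. Join each $v\in V_0$ to $a_{d+1}$ and $a_{d+2}$. These
$2n_0$ edges and the edges of $E_0$ are the \emph{main} edges. Finally, give each
$v\in V_0$ its own \emph{satellites} $x_{v,1},\dots,x_{v,d-1}$, each adjacent to $v$
and to $a_1,\dots,a_d$.

A \emph{path cover} of $G_0$ is a partition of $V_0$ into paths, where single
nodes are allowed. The next lemma shows in particular that $G$ is globally
rigid.

\begin{lemma}\label{l:yes}
If $G_0$ has a path cover with $\pi$ paths, then $G$ has a globally rigid spanning
subgraph with $d^2n_0+\pi+\binom{d+2}2$ edges.
\end{lemma}
\begin{proof}
Start with the complete graph on $a_1,\dots,a_{d+2}$. For each path
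$v_1,\dots,v_j$, use $j$ 1-extensions to turn the edge $a_{d+1}a_{d+2}$ into the
path $a_{d+1},v_1,\dots,v_j,a_{d+2}$, joining each new node also to
$a_1,\dots,a_{d-1}$. Then add the edge $a_{d+1}a_{d+2}$ again. After all paths have
been handled, apply a 1-extension on each edge $va_\ell$ with $v\in V_0$ and
$\ell\le d-1$, creating the satellite $x_{v,\ell}$. The result is a spanning subgraph
of $G$, and it is globally rigid by Proposition~\ref{p:ext}. We used $dn_0$
1-extensions and added $\pi$ further edges.
\end{proof}

\begin{lemma}\label{l:no}
Given a globally rigid spanning subgraph $H$ of $G$, we can find in polynomial
time a path cover of $G_0$ with at most $|H|-d^2n_0$ paths.
\end{lemma}
\begin{proof}
Let $S$ be a nonempty node set that avoids $a_1,\dots,a_{d+2}$. After deleting one
edge incident to $S$, the graph $H$ is still rigid, so it has no nonzero motion
supported in $S$. Hence at least $d|S|+1$ edges of $H$ are incident to $S$. In
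particular, $H$ contains all $(d^2-1)n_0$ satellite edges. Now let $S$ consist of a
nonempty set $X\subseteq V_0$ and its satellites. Then $|S|=d|X|$, and we get
\begin{equation}\label{eq:main}
 \text{at least $|X|+1$ main edges of $H$ are incident to $X$.}
\end{equation}

We remove paths one at a time. Let $X\subseteq V_0$ be the set of nodes not yet
covered. Grow a path $P$ in $H[X]$ by extending it at an end whenever possible. If
the ends are adjacent and an inner node has a neighbor in $X\setminus V(P)$,
reopen the cycle at that node and continue. When this stops, we \emph{assign} to
$P$ the main edges of $H$ that are incident to $V(P)$ but not to $X\setminus V(P)$.
No edge is assigned to two paths.

We claim that $P$ is assigned at least $|V(P)|+1$ edges. If $P$ spans a component
of $H[X]$, this is \eqref{eq:main} for $V(P)$. Otherwise the two ends of $P$ are
distinct and nonadjacent. By \eqref{eq:main}, each end is incident to a main edge
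that is not on $P$. These two edges are distinct, and they are assigned to $P$
along with its own $|V(P)|-1$ edges. This proves the claim.

So if we obtain $\pi'$ paths, then $H$ has at least $n_0+\pi'$ main edges, and
$|H|\ge d^2n_0+\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $c=1/750$ and $D=\binom{d+2}2$. Let $L$ be the length of a shortest tour.
Deleting its edges of length two (or any one edge, if there are none) leaves a
path cover with $\pi\le L-n_0+1$ paths. Suppose that we can find a solution $H$ for
$G$ within the ratio $1+c/d^2$. By Lemmas~\ref{l:yes} and~\ref{l:no}, we get a path
cover with
\[
 \pi'\le\Bigl(1+\frac c{d^2}\Bigr)(d^2n_0+\pi+D)-d^2n_0\le cn_0+(1+c)(\pi+D)
\]
paths. Joining them gives a tour of length at most $n_0+\pi'\le(1+c)(L+D+1)$. Here
$D$ is a constant and $L\ge n_0$, and instances of bounded size can be solved
exactly. So we obtain the ratio $1+1/745<741/740$ for the traveling salesman
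problem with distances one and two, which is NP-hard.
\end{proof}

\end{document}
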